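# Sharp Gevrey and analytic hypoellipticity for fractional kinetic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Xu stated that $\partial_t+v\cdot\nabla_x+a(t,x,v)(-\widetilde\Delta_v)^\sigma$ is $G^s$ hypoelliptic for $s\ge 2/\max\{\sigma/4,\sigma/2-1/6\}$. We show that such a statement needs a condition on the solution. We give a necessary and sufficient condition and lower the index to the optimal value $\max\{1,1/(2\sigma)\}$. For these $s$, a solution that is $G^s$ in $(t,x)$ near one velocity is $G^s$ in all variables at every velocity. On a bounded velocity domain with exterior data, regularity holds with no such condition, and the optimal index is $1+1/(2\sigma)$.

## 1. Introduction

Let $0<\sigma<1$. Write $y=(t,x)\in\mathbb R^{1+n}$ and $z=(y,v)\in\mathbb R^{2n+1}$, with dual variables $\zeta=(\tau,\xi)$ and $\Xi=(\zeta,\eta)$. As in [1], let
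$$P=X+a(z)\,p(D_v),\qquad X=\partial_t+v\cdot\nabla_x,\qquad p(\eta)=\big(|\eta|^\sigma\omega(\eta)+|\eta|(1-\omega(\eta))\big)^2 .$$
Here $\omega$ is smooth, $0\le\omega\le1$, $\omega=0$ for $|\eta|\le1$, and $\omega=1$ for $|\eta|\ge2$. We denote by $G^s$, $s\ge1$, the local Gevrey class. Thus $G^1$ is the real analytic class.

### Previous results

Morimoto and Xu [2] studied the $C^\infty$ hypoellipticity of $P$. Theorem 1.1 of Chen, Li and Xu [1] states that, if $a>0$ and $a,Pu\in G^s(\mathbb R^{2n+1})$, then $u\in G^s(\mathbb R^{2n+1})$, provided
$$s\ge 2/\max\{\sigma/4,\ \sigma/2-1/6\}.$$
This threshold always exceeds $6$. To my knowledge it has not been improved for the local problem. Lerner, Morimoto and Pravda-Starov [3] found the optimal subelliptic gain $2\sigma/(1+2\sigma)$.

Better indices are known for Cauchy problems posed globally in $(x,v)$. Smoothing of index $1+1/(2\sigma)$ was proved for the Kac and Boltzmann equations in [4, 5, 6]. J.-L. Chen, Li and Xu [7] reached $\max\{1,1/(2\sigma)\}$ in the variables $(x,v)$, for Boltzmann solutions near equilibrium on $\mathbb T^3\times\mathbb R^3$. Li, Liu and Wang [8] refined the radius estimates. These results do not apply to solutions defined only locally in $(t,x)$.

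### New results

Let $\Omega\subset\mathbb R^{1+n}$ and $V\subset\mathbb R^n$ be open. A distribution $u$ on $\Omega\times\mathbb R^n$ is *tempered in $v$* if $\varphi(y)u\in\mathcal S'$ for every $\varphi\in C_0^\infty(\Omega)$. Then $Pu$ is well defined. We say that $u$ is *$G^s$ in $y$ near* $(y_0,v_0)$ if, for some ball $B\ni v_0$ and some $m$, it is a $G^s$ function of $y$ near $y_0$ with values in $H^{-m}(B)$. Put
$$s_*=\max\Big\{1,\frac1{2\sigma}\Big\}.$$

**Theorem 1.** *Let $s\ge s_*$ and $0<a\in G^s(\Omega\times V)$. Let $u$ be tempered in $v$, with $Pu\in G^s(\Omega\times V)$. For each $y_0\in\Omega$ the following are equivalent:*

*(i) $u$ is $G^s$ in all variables near every point of $\{y_0\}\times V$;*

*(ii) $u$ is $G^s$ in $y$ near at least one point of $\{y_0\}\times V$.*

*In particular, the $G^s$ singular support of $u$ in $\Omega\times V$ has the form $\Sigma\times V$.*

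**Corollary 2.** *Let $s\ge s_*$, $a>0$, and $a,Pu\in G^s(\mathbb R^{2n+1})$, with $u$ tempered in $v$. Suppose that $u$ has bounded velocity support or, more generally, is $G^s$ in $y$ for $v$ in some nonempty open set. Then $u\in G^s(\mathbb R^{2n+1})$.*

For example, at $\sigma=1/2$ the index drops from $16$ to $1$.

In the next theorem only the data are assumed to be Gevrey. Let $\mathcal H$ be the closure of $C_0^\infty(V)$ in $H^\sigma(\mathbb R^n)$.

**Theorem 3.** *Let $V$ be bounded and $s\ge1+1/(2\sigma)$. Let $a>0$ and $f$ be $G^s$ near $\Omega\times\overline V$, and let $u_e\in G^s(\Omega;H^\sigma(\mathbb R^n))$. If $Pu=f$ in $\Omega\times V$ and $u-u_e\in L^2_{\rm loc}(\Omega;\mathcal H)$, then $u\in G^s(\Omega\times V)$.*

**Theorem 4 (optimality).** *Let $a=1$.*

*(a) There is a smooth $u$ on $\mathbb R^{2n+1}$, bounded with all its derivatives, such that $Pu\in G^s$ for every $s>1$ but $u$ belongs to no Gevrey class.*

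*(b) Theorem 1 fails for $1\le s<1/(2\sigma)$. Corollary 2 fails for $1<s<1/(2\sigma)$, even for $u$ with bounded velocity support.*

*(c) If $\omega$ is even and $V$ is a small ball, Theorem 3 fails for every $s<1+1/(2\sigma)$, even with $f=0$ and $u_e=0$.*

By (a), Theorem 1.1 of [1] is false as literally stated, so (ii) cannot be omitted. The proof in [1] inserts a velocity cutoff inside a nonlocal commutator (Remark 3.1 and Step 1 of Section 4 there). This discards the contribution of distant velocities. That tails can destroy time regularity is known for nonlocal parabolic equations [9]. We do not treat the semilinear equation of [1].

### Method

We use the Caffarelli–Silvestre extension [10] and propagation of smallness, in the spirit of Rüland and Salo [11]. They show that regularity near one velocity controls the *low* velocity frequencies of $u$ at every velocity. On the remaining frequencies, $p(D_v)$ can be localized by Gaussians. We then run an energy estimate with an exponential Fourier weight.

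Gaussian localization and exponential weights are standard tools of FBI theory [12, 13]. The multiplier in Section 5 is the usual one from averaging lemmas; compare [14].

## 2. Two lemmas on Gevrey functions

In this section we work on $\mathbb R^d$, and functions may take values in a Hilbert space. Throughout the paper $N$ is a large integer, $A\ge2$, and $\lambda=AN^s$. Since $\min(1,x)\le x^{1/s}$,
$$N\min(1,|\Theta|/\lambda)\le A^{-1/s}|\Theta|^{1/s}.\tag{1}$$

**Lemma 5.** *Let $Q$ be a positive definite quadratic form, and let $\chi\in C_0^\infty$ equal $1$ on $\{Q\le\kappa\}$, where $\kappa>0$. For a distribution $f$ put $f_N=\chi e^{-NQ}f$.*

*(a) If $f$ is $G^s$ near $\operatorname{supp}\chi$ and $A$ is large enough, then $\|\hat f_N(\Xi)\|\le Ce^{-\kappa N/2}$ for $|\Xi|\ge AN^s$.*

*(b) Suppose that, for some $A,m,c>0$ and all large $N$,*
$$\|\langle\Xi\rangle^{-m}\hat f_N\|_{L^2(|\Xi|\ge AN^s)}\le Ce^{-cN}.$$
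*Then $f$ is $G^s$ near $0$.*

*Proof.* (a) Take Ehrenpreis cutoffs [15, §1.4]: $\chi_N\in C_0^\infty(\{Q<\kappa\})$, with $\chi_N=1$ on $\{Q\le\kappa/2\}$ and $|\partial^\alpha\chi_N|\le(CN)^{|\alpha|}$ for $|\alpha|\le N$. Then $(\chi-\chi_N)e^{-NQ}f=O(e^{-\kappa N/2})$ in $L^1$.

By Cauchy's estimates, $|\partial^\alpha e^{-NQ}|\le e^{CN}\alpha!$ on $\operatorname{supp}\chi$. So the derivatives of order $N$ of $\chi_Ne^{-NQ}f$ are bounded by $(CN^s)^N$. Its Fourier transform is therefore at most $(C'/A)^N$ for $|\Xi|\ge AN^s$.

(b) The entire function $g_N=e^{NQ}\mathcal F^{-1}(1_{|\Xi|<AN^s}\hat f_N)$ is bounded by $e^{CN}$ for $|\operatorname{Re}z|\le2$, $|\operatorname{Im}z|\le N^{1-s}$, and so is $g_{N+1}$. For a small fixed $\rho$ we have $\|f-g_N\|_{H^{-m}(B_{2\rho})}\le Ce^{-cN/2}$.

Put $d_N=g_{N+1}-g_N$. For a real unit vector $e$, consider the holomorphic map
$$\theta\longmapsto d_N(\cdot+\theta\rho N^{1-s}e)\in H^{-m}(B_\rho),\qquad|\theta|\le1 .$$
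It is $O(e^{CN})$, and it is $O(e^{-cN/2})$ for real $\theta$. By the two-constants theorem it is $O(e^{-cN/4})$ on a fixed disc about $0$. Hence
$$\|\partial_e^jd_N\|_{H^{-m}(B_\rho)}\le C\,j!\,(CN^{s-1})^je^{-cN/4}.$$
Summing over $N$ gives $\|\partial_e^jf\|_{H^{-m}(B_\rho)}\le C^{j+1}j!^s$, uniformly in $e$. Polarization and Sobolev embedding finish the proof. ∎

**Lemma 6.** *Let $\psi$ be real and bounded together with its first two derivatives. Let $M(\Xi)=e^{N\psi(\Xi/\lambda)}\mu(\Xi)$, where $\mu>0$ and $\mu(\Xi+\Theta)\le(1+|\Theta|/N)^\ell\mu(\Xi)$ for a fixed $\ell$. Let $b$ be $G^s$ near $0$, with scalar or bounded operator values.*

*There are $r_0,C_b>0$, depending only on $b$, with the following property. If $0<r\le r_0$, and $A,N$ exceed a constant depending on $b,r,\psi,\ell$, then*
$$\|M(D)[(b-b(0))g]\|_{L^2}\le C_b\,r\,\|M(D)g\|_{L^2}$$
*for every distribution $g$ supported in $[-r,r]^d$.*

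*Proof.* By (1) and the inequality $\log(1+x)\le sx^{1/s}$,
$$|\log M(\Xi+\Theta)-\log M(\Xi)|\le\big(C_\psi A^{-1/s}+\ell sN^{-1/s}\big)|\Theta|^{1/s}.\tag{2}$$

First let $b=z_1$. Arguing componentwise, we may take $g$ scalar. Let $\Pi_\rho$ be the Poisson kernel of the half-plane, acting in the variable $\Xi_1$. In this variable $\hat g$ has exponential type $r$ and polynomial growth on the real axis. So, by the Poisson inequality,
$$\log|\hat g(\Xi_1\pm i\rho,\Xi')|\le r\rho+(\Pi_\rho*\log|\hat g|)(\Xi).$$
The kernel $\Pi_\rho$ is even, and second differences of $\psi$ with step $\theta$ are $O(\min(1,\theta^2))$. Hence, for $0<\rho\le1/r$ and large $A,N$,
$$|\Pi_\rho*\log M-\log M|\le C_\psi\frac{\rho N}{\lambda}+\ell\int\Pi_\rho(\theta)\log\Big(1+\frac{|\theta|}N\Big)d\theta\le1 .$$
Jensen's inequality now gives $\|M\hat g(\Xi_1\pm i\rho,\Xi')\|_{L^2}\le e^2\|M\hat g\|_{L^2}$. Using (2) for real translations, we get
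$$\|M\hat g(\Xi_1+\theta,\Xi')\|_{L^2}\le e^3\|M\hat g\|_{L^2}\qquad(\theta\in\mathbb C,\ |\theta|\le1/r).$$
Cauchy's formula yields $\|M(D)(z_1g)\|\le e^3r\|M(D)g\|$. The same holds for every $z_j$.

If $s=1$, iterate this bound and sum the power series of $b$.

If $s>1$, write $b-b(0)=\sum z_jb_j$ near $0$, with compactly supported $b_j\in G^s$. Then $\|\hat b_j(\Theta)\|\le Ce^{-c|\Theta|^{1/s}}$. For large $A,N$, the right side of (2) is at most $\frac c2|\Theta|^{1/s}$. By Young's inequality, multiplication by $b_j$ is then bounded for the norm $\|M(D)\cdot\|$, with a bound depending only on $b$. ∎

## 3. Unique continuation in the velocity variable

Put $\nu=1-2\sigma$. The equation $h^{-\nu}\partial_h(h^\nu\partial_he)=|\eta|^2e$ on $h>0$ has the solutions
$$e_0(h,\eta)=\sum_{j\ge0}\frac{(h^2|\eta|^2/4)^j}{j!\,(1-\sigma)_j},\qquad e_1(h,\eta)=\frac{h^{2\sigma}}{2\sigma}\sum_{j\ge0}\frac{(h^2|\eta|^2/4)^j}{j!\,(1+\sigma)_j},$$
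where $(\cdot)_j$ is the rising factorial. Their Cauchy data $(e,h^\nu\partial_he)$ at $h=0$ are $(1,0)$ and $(0,1)$.

Let $\vartheta(x)$ be the multiple of $x^\sigma K_\sigma(x)$ with $\vartheta(0)=1$, where $K_\sigma$ is the modified Bessel function. We use three standard facts about the extension of [10]:

- $\vartheta(h|\eta|)=e_0-c_\sigma|\eta|^{2\sigma}e_1$, with $c_\sigma>0$.
- The inverse Fourier transform of $\vartheta(h|\eta|)$ is $c\,h^{2\sigma}(h^2+|v|^2)^{-(n+2\sigma)/2}$.
- For $\Lambda>0$ the following trace inequality holds, with equality for $\Phi(h)=\vartheta(h\Lambda)$:

$$c_\sigma\Lambda^{2\sigma}|\Phi(0)|^2\le\int_0^\infty h^\nu\big(|\Phi'|^2+\Lambda^2|\Phi|^2\big)dh.\tag{3}$$

We adapt the extension to $p$. For $w\in\mathcal S'(\mathbb R^n)$ put
$$\mathcal Ew(h)=k(h,D_v)w,\qquad k=e_0-c_\sigma p\,e_1=\vartheta(h|\eta|)+c_\sigma(|\eta|^{2\sigma}-p)\,e_1 .$$
Use the first formula for $|\eta|\le3$ and the second for $|\eta|\ge2$. They show that $k$ and $h^\nu\partial_hk$ are bounded in the symbol classes $S^0$ and $S^{2\sigma}$ for $0<h\le1$. They also show that both are Schwartz functions of $\eta$, locally uniformly in $h>0$. With $\nabla=(\partial_h,\nabla_v)$,
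$$\operatorname{div}(h^\nu\nabla\mathcal Ew)=0,\qquad\mathcal Ew|_{h=0}=w,\qquad h^\nu\partial_h\mathcal Ew|_{h=0}=-c_\sigma p(D_v)w.\tag{4}$$

Fix a ball $B\subset\mathbb R^n$ and an integer $m\ge0$. Let $|w|_{-m}$ be the norm dual to $\max_{|\alpha|\le m}\sup\langle v\rangle^m|\partial^\alpha\varphi|$, and put
$$\operatorname{obs}(w)=\|w\|_{H^{-m}(B)}+\|p(D_v)w\|_{H^{-m}(B)} .$$

**Lemma 7.** *For each $R$ there are $C,\theta>0$ such that $|w|_{-m}\le1$ and $\operatorname{obs}(w)\le\delta\le1$ imply*
$$|\mathcal Ew(1,v)|+|\partial_h\mathcal Ew(1,v)|\le C\delta^\theta\qquad(|v|\le R).$$

*Proof.* Let $\check p=\mathcal F^{-1}p$. Away from the origin,
$$\check p(v)=-c|v|^{-n-2\sigma}+\mathcal F^{-1}(p-|\eta|^{2\sigma})(v),\qquad c>0.\tag{5}$$
For each integer $\ell$ and each $\rho>0$ there is $C$ such that
$$|\partial^\alpha\check p(v)|\le C^{|\alpha|+1}|\alpha|!\,|v|^{-\ell}\qquad(|v|\ge\rho,\ \text{all }\alpha).\tag{6}$$
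For $|\alpha|<\ell$ this holds because $p$ is a smooth symbol. For $|\alpha|\ge\ell$ it follows from (5), since $\eta^\alpha(p-|\eta|^{2\sigma})$ is supported in $|\eta|\le2$ and has $C^\ell$ norm at most $C^{|\alpha|+1}$.

By the second formula for $k$, its kernel has a convergent expansion $\sum_jh^{2\sigma+2j}k_j(v)$ for $h<|v|$. By (4), $2\sigma k_0=-c_\sigma\check p$ and $4j(j+\sigma)k_j=-\Delta k_{j-1}$. So in this region the kernel equals $-c_\sigma e_1(h,D_v)\check p$, where $e_1(h,D_v)$ is read as a power series in $-\Delta_v$.

Take $\varphi\in C_0^\infty(B)$ equal to $1$ near the closure of a smaller ball $B'$. Since $\varphi w=O(\delta)$ in $H^{-m}$, its contribution to the conclusion is $O(\delta)$. Subtracting it, we may assume that $w=0$ on a fixed neighbourhood of $\overline{B'}$ and that $g=p(D_v)w$ is $O(\delta)$ in $H^{-m-2}(B')$.

By (6), $g$ extends holomorphically to a fixed complex neighbourhood of $B'$, with a uniform bound. Also by (6), $\mathcal Ew=-c_\sigma e_1(h,D_v)g$ on $B'$ for all sufficiently small $h$. By interpolation, $g$ is bounded by a positive power of $\delta$ on a smaller real ball. The two-constants theorem, applied in each variable, extends such a bound to a complex neighbourhood of its centre. By Cauchy's estimates, $\mathcal Ew=O(\delta^{\theta'})$ on a fixed open subset of $\{h>0\}$.

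In $\{h>0\}$ the function $\mathcal Ew$ is locally bounded, uniformly in $w$, and solves an elliptic equation with analytic coefficients. The three-balls inequality along a finite chain of balls, followed by interior estimates, gives the result. ∎

**Lemma 8.** *There is $\Gamma_0$, depending only on $B,m,p$, with the following property. Let $0<r\le1$, and let $\chi_2\in C_0^\infty(\mathbb R^n)$ equal $1$ for $|v|\le r/2$. Then, for all $N\ge1$, $0\le h\le1$ and $|\eta|\le N$,*
$$\big|\mathcal F\big(\chi_2e^{-N|v|^2}\mathcal Ew(h)\big)(\eta)\big|\le Ce^{-r^2N/8}\big(|w|_{-m}+e^{\Gamma_0N}\operatorname{obs}(w)\big).$$

*Proof.* Normalize the last bracket to be $1$, and put $g(v)=e^{-N|v|^2-iv\cdot\eta}$. The distributions $\mathcal Ew(h)$ stay bounded in $\mathcal S'$, and $(1-\chi_2)g=O(e^{-r^2N/8})$ in $\mathcal S$. So it suffices to prove $\langle\mathcal Ew(h),g\rangle=O(e^{-N})$.

Solving the differential equation for $k$ backwards from $h=1$ gives $k(h)=\alpha_0(h)k(1)+\alpha_1(h)\partial_hk(1)$, where
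$$\alpha_0(h)=e_1'(1)e_0(h)-e_0'(1)e_1(h),\qquad\alpha_1(h)=e_0(1)e_1(h)-e_1(1)e_0(h).$$
Both are power series $\sum c_j|\eta|^{2j}$ with $|c_j|\le C^{j+1}/(2j)!$, uniformly in $h\in[0,1]$. Since $\hat g$ is a Gaussian, $\alpha_i(h,D_v)g\in\mathcal S$, and
$$\langle\mathcal Ew(h),g\rangle=\sum_{i=0}^1\big\langle\partial_h^i\mathcal Ew(1),\,\alpha_i(h,D_v)g\big\rangle .$$
Cauchy's estimates on polydiscs of a large fixed radius give
$$|\alpha_i(h,D_v)g(v)|\le Ce^{C_0N-N|v|^2/2}.$$
Choose $R$ with $R^2/4\ge C_0+1$. Since $\partial_h^i\mathcal Ew(1)=O(\langle v\rangle^m)$, the region $|v|>R$ contributes $O(e^{-N})$. By Lemma 7, the region $|v|\le R$ contributes $O(e^{C_0N-\theta\Gamma_0N})$. Take $\Gamma_0=(C_0+1)/\theta$. ∎

## 4. Proof of Theorem 1

Only (ii)⇒(i) needs proof. Let $v_1\in V$. A translation in $y$ and the Galilean change $(t,x,v)\mapsto(t,x-tv_1,v-v_1)$ preserve the form of $P$ and the hypotheses. So we may assume $(y_0,v_1)=0$. After a cutoff in $y$, we may also assume $u\in\mathcal S'(\mathbb R^d)$, where $d=2n+1$.

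Put $f=Pu$. By (ii) and the identity $p(D_v)u=(f-Xu)/a$, there are a ball $B$ and an integer $m_0$ such that both $u$ and $p(D_v)u$ are $G^s$ near $y=0$ with values in $H^{-m_0}(B)$. Increase $m_0$ so that it also bounds the order in $\mathcal S'$ of $u$, $p(D_v)u$, and the bounded families $\mathcal Eu$, $\nabla_v\mathcal Eu$, $h^\nu\partial_h\mathcal Eu$ ($0<h\le1$).

### Parameters and notation

We choose, in this order, a small $r\le1$ and then large $\Gamma,L,A,N$. Put $\varepsilon=r^2/32$ and $Q=\Gamma|y|^2+|v|^2$, with $\Gamma\ge1$. Let $\chi=\chi_1(y)\chi_2(v)$ be supported in $[-r,r]^d$, with each factor equal to $1$ on the ball of radius $r/2$. Set
$$\tilde u=\chi e^{-NQ}u,\qquad\tilde g=\chi e^{-NQ}p(D_v)u .$$

Let $\psi_0$ be smooth and radial, with $|\psi_0|\le2$, $\psi_0=-2$ for $|\Xi|\le1$, and $\psi_0=2$ for $|\Xi|\ge2$. With $m=m_0+d+2$, define
$$\psi(\Xi)=\varepsilon\Big(\psi_0(\Xi)+\sin\frac{L\,\xi\cdot\eta}{\langle\Xi\rangle^2}\Big),\qquad M(\Xi)=e^{N\psi(\Xi/\lambda)}\langle\Xi/\lambda\rangle^{-m}.$$
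Then $\psi\in S^0$ and $|\psi|\le3\varepsilon$. Moreover $\psi\le-\varepsilon$ for $|\Xi|\le1$, and $\psi\ge\varepsilon$ for $|\Xi|\ge2$.

Write $\|g\|_M=\|M(D)g\|_{L^2}$, with inner product $(\cdot,\cdot)_M$. The choice of $m$ makes all norms below finite. By Lemma 5(b), **it suffices to show that $\|\tilde u\|_M$ stays bounded as $N\to\infty$.**

We also use the Fourier multipliers
$$\Lambda=(N^2+|\eta|^2)^{1/2},\qquad J=(\lambda^2+|\Xi|^2)^{1/2}.$$
Lemma 6 applies to each of the weights $M$, $M\Lambda^{-\sigma}$ and $MJ^{-1}$.

The letter $\mathcal R$ denotes any quantity that is $O(N^Ke^{-\varepsilon N})$ for some $K$, with constants independent of $N$. Call a family $g$ *negligible* if, for some $K$ and uniformly in $h$ when $h$ is present,
$$|\hat g(\Xi)|\le KN^K\langle\Xi\rangle^{m_0}\big(1_{|\Xi|\le\lambda}+e^{-4\varepsilon N}\big).$$
Then $\|g\|_M\le\mathcal R$. By Lemma 5(a) with $\kappa=r^2/4$, the family $\chi e^{-NQ}f$ is negligible. So is every term below in which a derivative falls on a cutoff, because the Gaussian factor is at most $e^{-r^2N/4}$ on its support.

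Finally, let $\chi_3(h)$ be smooth, equal to $1$ for $h\le r/2$ and to $0$ for $h\ge r$. Put
$$\Psi=\chi\chi_3e^{-N(Q+h^2)},\qquad W=\Psi\,\mathcal Eu,\qquad Y=\Psi\,\nabla\mathcal Eu .$$
Write $\|F\|_*^2=\int_0^\infty h^\nu\|F(h)\|_M^2\,dh$, with inner product $(\cdot,\cdot)_*$, and let $E=\|\nabla W\|_*$.

### Step 1. Low velocity frequencies are negligible

Let $w_\zeta=\int\chi_1e^{-N\Gamma|y|^2-iy\cdot\zeta}u\,dy$. Then $|w_\zeta|_{-m_0}\le C(N\langle\zeta\rangle)^{m_0}$. By Lemma 5(a), for large $A$,
$$\operatorname{obs}(w_\zeta)\le Ce^{-\Gamma r^2N/8}\qquad(|\zeta|\ge\lambda/2).$$
Fix $\Gamma\ge8\Gamma_0/r^2$, with $\Gamma_0$ given by Lemma 8 for $B$ and $m_0$.

If $|\Xi|\ge\lambda$ and $|\eta|\le N$, then $|\zeta|\ge\lambda/2$. So Lemma 8, applied to $w_\zeta$, shows that $1_{|D_v|\le N}W$ is negligible. Consequently
$$N\|W\|_*\le E+\mathcal R.\tag{7}$$

### Step 2. Coercivity after localization

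In this step $C$ depends only on $n$ and $\sigma$. Let $q=(h,v)$. By (4), modulo negligible terms,
$$Y\equiv\nabla W+2NqW,\qquad h^{-\nu}\operatorname{div}(h^\nu Y)\equiv-2Nq\cdot Y .$$
The first relation, (7) and Lemma 6 give
$$\|Y-\nabla W\|_*+\|q\cdot Y\|_*\le CrE+\mathcal R .$$

Pair the second relation with a test function $\Phi$, and integrate by parts in $h$ for each fixed $\Xi$. The $h$-component of $h^\nu Y$ equals $-c_\sigma\tilde g$ at $h=0$. We obtain
$$\big|c_\sigma(\tilde g,\Phi(0))_M-(\nabla W,\nabla\Phi)_*\big|\le(CrE+\mathcal R)\big(\|\nabla\Phi\|_*+N\|\Phi\|_*\big).\tag{8}$$

Taking $\Phi=W$ in (8) and using (7), we get $c_\sigma\operatorname{Re}(\tilde g,\tilde u)_M\ge E^2/2-\mathcal R$ for small $r$. Taking $\Phi=\vartheta(h\Lambda)\Lambda^{-2\sigma}\tilde g$ and using the equality case of (3), we get $\|\Lambda^{-\sigma}\tilde g\|_M\le CE+\mathcal R$. By (3) and (7), also $\|\Lambda^\sigma\tilde u\|_M\le CE+\mathcal R$. Thus
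$$\mathcal D^2:=\|\Lambda^\sigma\tilde u\|_M^2+\|\Lambda^{-\sigma}\tilde g\|_M^2\le C\operatorname{Re}(\tilde g,\tilde u)_M+\mathcal R .$$

Lemma 6 with the weight $M\Lambda^{-\sigma}$ gives $|((a-a(0))\tilde g,\tilde u)_M|\le C_ar\mathcal D^2$. Since $a(0)>0$, for small $r$ we have
$$\operatorname{Re}(a\tilde g,\tilde u)_M\ge c_0\mathcal D^2-\mathcal R.\tag{9}$$
The required smallness of $r$ and the constant $c_0>0$ depend only on $n,\sigma,a$.

### Step 3. The weighted energy estimate

Modulo negligible terms,
$$X\tilde u+N(XQ)\tilde u+a\tilde g\equiv0,\qquad XQ=2\Gamma(t+x\cdot v).\tag{10}$$
On the Fourier side $X$ is $i\tau-\xi\cdot\nabla_\eta$. Hence
$$\operatorname{Re}(X\tilde u,\tilde u)_M=\big((\xi\cdot\nabla_\eta\log M)(D)\tilde u,\tilde u\big)_M .$$

The function $\xi\cdot\nabla_\eta\psi-\varepsilon L|\xi|^2\langle\Xi\rangle^{-2}$ is bounded and Lipschitz, and it vanishes at $\eta=0$. So it is at least $-C_L\min(1,|\eta|)$. By (1), and because $1/s\le2\sigma$,
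$$\xi\cdot\nabla_\eta\log M\ge\varepsilon LN|\xi|^2J^{-2}-C_LA^{-1/s}\Lambda^{2\sigma}-m .$$

Pair (10) with $\tilde u$, and use (9) and Lemma 6. For $A$ large in terms of $L$,
$$\frac{c_0}2\mathcal D^2+\varepsilon LN\|J^{-1}\nabla_x\tilde u\|_M^2\le C_1N\|\tilde u\|_M^2+\mathcal R,\tag{11}$$
where $C_1$ is independent of $L,A,N$.

If $\sigma>1/2$, then $\mathcal D^2\ge N^{2\sigma}\|\tilde u\|_M^2$ absorbs the first term on the right for large $N$. This finishes the proof in that case.

### Step 4. The case $\sigma\le1/2$

We have $2|\Xi|^2\ge J^2$ for $|\Xi|\ge\lambda$, and $1_{|D|\le\lambda}\tilde u$ is negligible. So
$$\|\tilde u\|_M^2\le2\|J^{-1}\nabla_{t,x,v}\tilde u\|_M^2+\mathcal R .$$
By (10), Lemma 6 with the weight $MJ^{-1}$, and $J\ge AN$,
$$\|J^{-1}\partial_t\tilde u\|_M\le C\big(\|J^{-1}\nabla_x\tilde u\|_M+A^{-1}\|\tilde u\|_M+\|J^{-1}\tilde g\|_M\big)+\mathcal R .$$
Since $2\sigma\le1$ and $J\ge\Lambda$, we have $NJ^{-2}\le A^{-1}\Lambda^{-2\sigma}$. By (1), $N|\eta|^2J^{-2}\le A^{-1/s}\Lambda^{2\sigma}$. Therefore, for large $A$,
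$$N\|\tilde u\|_M^2\le C_2N\|J^{-1}\nabla_x\tilde u\|_M^2+C_2A^{-1/s}\mathcal D^2+\mathcal R,$$
with $C_2$ independent of $L,A,N$.

Choose $L\ge C_1C_2/\varepsilon$. Then choose $A$ large enough for all earlier requirements and for $C_1C_2A^{-1/s}\le c_0/4$. Now (11) gives $\|\tilde u\|_M^2\le\mathcal D^2\le\mathcal R$. This proves Theorem 1. Corollary 2 is the case $\Omega=\mathbb R^{1+n}$, $V=\mathbb R^n$. ∎

## 5. Proof of Theorem 3

Put $u_0=u-u_e$. By Theorem 1, it suffices to show that $u_0$ is $G^s$ in $y$ with values in $L^2(V)$. We prove this near a point of $\Omega$, which we take to be $y=0$.

The operator $\mathcal A(y)=a(y,\cdot)p(D_v):\mathcal H\to\mathcal H^*$ is a $G^s$ function of $y$, and $Xu_0+\mathcal A(y)u_0\in G^s(\Omega;\mathcal H^*)$. Gårding's inequality gives
$$\operatorname{Re}\langle\mathcal A(0)g,g\rangle\ge c\|g\|_{\mathcal H}^2-C\|g\|_{L^2}^2 .$$

Keep the notation $\varepsilon,\chi_1,\psi_0,\mathcal R$ of Section 4, and set
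$$M(\zeta)=e^{\varepsilon N\psi_0(\zeta/\lambda,0)}\langle\zeta/\lambda\rangle^{-n-3},\qquad w=M(D_y)\big(\chi_1e^{-N|y|^2}u_0\big)\in H^1(\mathbb R^{1+n};\mathcal H).$$
Let $\|\cdot\|$, $\|\cdot\|_+$, $\|\cdot\|_-$ be the $L^2_y$ norms with values in $L^2(V)$, $\mathcal H$, $\mathcal H^*$. Below, $C$ is independent of $r,A,N$.

The operator $M(D_y)$ commutes with $X$. So Lemmas 5(a) and 6 give
$$Xw+\mathcal A(0)w=F_1+F_2,\qquad\|F_1\|_-\le Cr\|w\|_++\mathcal R,\qquad\|F_2\|\le CN\|w\|.$$
Here $F_2$ comes from differentiating the Gaussian. The term $F_1$ collects the source, the cutoff error and the contribution of $\mathcal A(0)-\mathcal A(y)$.

Put $F_3=F_1-\mathcal A(0)w$. Pairing the equation with $w$ and taking $r$ small, we get
$$\|w\|_+^2+\|F_3\|_-^2\le CN\|w\|^2+\mathcal R.\tag{12}$$

Let $\delta=\lambda^{-1/(1+2\sigma)}$. Fix $\zeta$ with $|\zeta|\ge\lambda$, and put
$$g=\hat w(\zeta),\qquad l(v)=\frac{\tau+v\cdot\xi}{|\zeta|},\qquad S=\frac l{l^2+\delta^2}.$$
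If the slab $\{|l|\le\delta\}$ meets the bounded set $V$, then $|\xi|\ge c|\zeta|$. In that case a translation of length $C\delta$ moves the slab off itself. We have $\|g(\cdot+e)-g\|_{L^2}\le C|e|^\sigma\|g\|_{\mathcal H}$, and $lS\ge1/2$ outside the slab. So in all cases
$$\|g\|_{L^2}^2\le C\int lS|g|^2\,dv+C\delta^{2\sigma}\|g\|_{\mathcal H}^2 .$$

Since $|S|\le\delta^{-1}$ and $|\nabla_vS|\le\delta^{-2}$, interpolation gives
$$\|Sg\|_{\mathcal H}\le C\delta^{-1}\big(\|g\|_{\mathcal H}+\delta^{-\sigma}\|g\|_{L^2}\big).$$
Pair the identity $i|\zeta|\,l\,g=\hat F_2+\hat F_3$ with $Sg$, and use $(\lambda\delta)^{-1}=\delta^{2\sigma}$. Together with the last two bounds, this yields
$$\delta^{-2\sigma}\|g\|_{L^2}^2\le C\big(\|g\|_{\mathcal H}^2+\|\hat F_3\|_{\mathcal H^*}^2+\|\hat F_2\|_{L^2}\|g\|_{L^2}\big).$$

Integrate over $|\zeta|\ge\lambda$. The frequencies $|\zeta|\le\lambda$ contribute only $\mathcal R$ to $\|w\|$. So by (12),
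$$\lambda^{2\sigma/(1+2\sigma)}\|w\|^2\le CN\|w\|^2+\mathcal R .$$
Because $s\ge1+1/(2\sigma)$, the factor on the left is at least $A^{2\sigma/(1+2\sigma)}N$. Hence $\|w\|$ stays bounded if $A$ is large, and Lemma 5(b) applies. ∎

## 6. Proof of Theorem 4

### (a) Singularities coming from infinite velocity

Take a nonzero compactly supported $\phi\in\bigcap_{s>1}G^s(\mathbb R^n)$. Then $p(D_v)\phi$ is not compactly supported. Otherwise $p\hat\phi$ would be real analytic and equal to $|\eta|^2\hat\phi$ near $0$, hence everywhere. This would force $\hat\phi=0$ for $|\eta|>2$, and so $\phi=0$.

Choose points $v_j\notin\operatorname{supp}\phi$ with $|v_j|\to\infty$ and $p(D_v)\phi(v_j)\ne0$. For $\tau\ge1$ put $g_\tau=(i\tau+p(D_v))^{-1}\phi$. Each derivative of $g_\tau$ is bounded uniformly in $\tau$, and
$$g_\tau=\frac\phi{i\tau}+\frac{p(D_v)\phi}{\tau^2}+O(\tau^{-3})\quad\text{in }L^\infty .$$
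So there are increasing integers $\tau_j\ge e^j$ with $|g_{\tau_j}(v_j)|\ge\tau_j^{-3}$. Define
$$u=\sum_{j\ge1}\tau_j^{-j}e^{i\tau_jt}g_{\tau_j}(v+v_j),\qquad\text{so that}\qquad Pu=\sum_{j\ge1}\tau_j^{-j}e^{i\tau_jt}\phi(v+v_j).$$
The function $u$ and all its derivatives are bounded. The second sum is locally finite, so $Pu\in G^s$ for every $s>1$.

The periodic function $t\mapsto u(t,0,0)$ has a Fourier coefficient of modulus at least $\tau_j^{-j-3}\ge\exp(-4\log^2\tau_j)$ at frequency $\tau_j$. The coefficients of a periodic $G^s$ function are $O(e^{-c\tau^{1/s}})$. So $u$ belongs to no Gevrey class.

### (b) The index $1/(2\sigma)$

Choose $\kappa$ with $2\sigma<\kappa<1/s$. Let $\theta\ge0$ be smooth, equal to $0$ for $|\eta|\le2$ and to $1$ for $|\eta|\ge3$. If $s>1$, take $\theta\in G^s$. Put
$$u(t,v)=\int e^{iv\cdot\eta}b(t,\eta)\,d\eta,\qquad b=\theta(\eta)\,e^{-t|\eta|^{2\sigma}-|\eta|^\kappa}.$$
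Then $Pu=0$, and $u$ is entire in $t$ with values in $L^2_v$, so (ii) holds. But
$$|\partial_{v_1}^{2j}u(t,0)|=\int\eta_1^{2j}b\,d\eta\ge c^{j+1}j^{2j/\kappa},$$
so $u$ is not $G^s$ near $v=0$. Thus Theorem 1 fails.

Now let $s>1$. Cauchy's estimates in a complex cone give
$$|\partial_{\eta_i}^\ell(\eta^\alpha b)|\le C^{\ell+1}\ell!^s|\eta|^{|\alpha|-\ell}\qquad(\ell\ge|\alpha|),$$
locally uniformly in $t\in\mathbb C$. Integrating by parts $|\alpha|+n+1$ times, we get $|\partial_v^\alpha u|\le C^{|\alpha|+1}|\alpha|!^s|v|^{-n-1}$ for $|v|\ge1$.

Let $\chi(v)\in G^s$ be compactly supported and equal to $1$ on the unit ball. Then $(1-\chi)u$ is entire in $t$, and its $v$-derivatives satisfy $G^s$ bounds in $L^2(\mathbb R^n)$. The multiplier $p(D_v)$ preserves these properties. Hence $P(\chi u)=-P((1-\chi)u)\in G^s$, while $\chi u\notin G^s$.

### (c) The index $1+1/(2\sigma)$

We build a solution that vanishes ahead of a moving front but is not too flat there. Put $\gamma=2\sigma/(1+2\sigma)$. By Galilean invariance we may take $V=\{|v|<R\}$.

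Since $\omega$ is even, $\check p$ is real. By (5), if $R$ is small then $\check p(v)\le-1$ for $0<|v|\le2R$. So, for real $g\in\mathcal H$,
$$\langle p(D_v)g,g\rangle-\langle p(D_v)|g|,|g|\rangle=\iint_{v\ne v'}\check p(v-v')\big(g(v)g(v')-|g(v)g(v')|\big)\,dv\,dv'\ge0 .$$

For $\beta\in\mathbb C$, let $T_\beta$ be the operator $p(D_v)+\beta(R-v_1)$ on $L^2(V)$ with form domain $\mathcal H$. For real $\beta$ it is self-adjoint with compact resolvent. By the last inequality, its lowest eigenvalue $\mu_\beta$ has an eigenfunction $g_\beta\ge0$ with $\|g_\beta\|_{L^2}=1$.

Let $\beta>0$ be large. Test with a bump of radius $\beta^{-1/(1+2\sigma)}$, placed at a comparable distance from $(R,0,\dots,0)$. This gives $0\le\mu_\beta\le C\beta^\gamma$. Splitting frequencies at any $K\ge2$ gives
$$1\le CK^n\|g_\beta\|_{L^1}^2+K^{-2\sigma}\mu_\beta ,$$
and hence $\|g_\beta\|_{L^1}\ge\beta^{-C}$.

Take nonnegative $\phi_0,\phi\in C_0^\infty(V)$ with $\int\phi_0=1$ and $\phi=1$ on $\operatorname{supp}\phi_0$. On $V\setminus\operatorname{supp}\phi_0$ we have $p(D_v)\phi_0\le-1$. So $1\le-p(D_v)\phi_0+C\phi$ on $V$. Multiply by $g_\beta$, integrate, and use the eigenvalue equation. This gives $\|g_\beta\|_{L^1}\le C\beta\langle g_\beta,\phi\rangle$. By the spectral theorem,
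$$\langle e^{-T_\beta}\phi,\phi\rangle\ge e^{-\mu_\beta}\langle g_\beta,\phi\rangle^2\ge e^{-C\beta^\gamma}.\tag{13}$$

For $t\ge0$, the operator $e^{-tT_\beta}$ is entire in $\beta$, and it is a contraction for $\operatorname{Re}\beta\ge0$. Define
$$w(t,q)=\frac1{2\pi}\int_{\mathbb R}e^{i\xi q}(1+i\xi)^{-2}e^{-tT_{i\xi}}\phi\,d\xi .$$
This function is bounded and continuous with values in $L^2(V)$. By the Paley–Wiener theorem it vanishes for $q\le0$, and its Laplace transform in $q$ is $(1+\beta)^{-2}e^{-tT_\beta}\phi$.

The energy identity bounds $e^{-tT_{i\xi}}\phi$ in $L^2_{\rm loc}(dt;\mathcal H)$, uniformly in $\xi$. Hence $u(t,x,\cdot)=w(t,Rt-x_1)$ lies in $L^2_{\rm loc}(\Omega;\mathcal H)$, where $\Omega=\{t>0\}$. In $\Omega\times V$ it satisfies
$$Pu=\partial_tw+(R-v_1)\partial_qw+p(D_v)w=0 .$$

Suppose $u\in G^s(\Omega\times V)$. Then $I(q)=\langle w(1,q),\phi\rangle$ is a bounded $G^s$ function that vanishes for $q\le0$. By Taylor's formula, $|I(q)|\le C^{j+1}j!^{s-1}q^j$ for all $j$ and all $q\ge0$. Therefore
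$$(1+\beta)^{-2}\langle e^{-T_\beta}\phi,\phi\rangle=\int_0^\infty e^{-\beta q}I(q)\,dq\le\inf_jC^{j+1}j!^s\beta^{-j-1}\le Ce^{-c\beta^{1/s}} .$$
Comparing with (13) as $\beta\to\infty$ gives $1/s\le\gamma$, that is, $s\ge1+1/(2\sigma)$. ∎

## References

1. H. Chen, W.-X. Li, C.-J. Xu, *The Gevrey hypoellipticity for a class of kinetic equations*, arXiv:1102.5432; see also arXiv:0910.3057.
2. Y. Morimoto, C.-J. Xu, *Hypoellipticity for a class of kinetic equations*, J. Math. Kyoto Univ. 47 (2007), 129–152.
3. N. Lerner, Y. Morimoto, K. Pravda-Starov, *Hypoelliptic estimates for a linear model of the Boltzmann equation without angular cutoff*, Comm. PDE 37 (2012), 234–284.
4. N. Lerner, Y. Morimoto, K. Pravda-Starov, C.-J. Xu, *Gelfand–Shilov and Gevrey smoothing effect for the spatially inhomogeneous non-cutoff Kac equation*, arXiv:1409.4968.
5. H. Chen, X. Hu, W.-X. Li, J. Zhan, *Gevrey smoothing effect for the spatially inhomogeneous Boltzmann equations without cut-off*, arXiv:1805.12543.
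6. R. Duan, W.-X. Li, L. Liu, *Gevrey regularity of mild solutions to the non-cutoff Boltzmann equation*, Adv. Math. 395 (2022).
7. J.-L. Chen, W.-X. Li, C.-J. Xu, *Sharp regularization effect for the non-cutoff Boltzmann equation with hard potentials*, Ann. Inst. H. Poincaré C 42 (2025), 933–970.
8. W.-X. Li, L. Liu, H. Wang, *On the radius of analyticity and Gevrey regularity for the Boltzmann equation*, arXiv:2601.13560.
9. H. Chang-Lara, G. Dávila, *Regularity for solutions of non local parabolic equations*, Calc. Var. PDE 49 (2014).
10. L. Caffarelli, L. Silvestre, *An extension problem related to the fractional Laplacian*, Comm. PDE 32 (2007).
11. A. Rüland, M. Salo, *The fractional Calderón problem: low regularity and stability*, Nonlinear Anal. 193 (2020).
12. M. Christ, *Intermediate optimal Gevrey exponents occur*, Comm. PDE 22 (1997).
13. A. Martinez, *An Introduction to Semiclassical and Microlocal Analysis*, Springer, 2002.
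14. F. Bouchut, *Hypoelliptic regularity in kinetic equations*, J. Math. Pures Appl. 81 (2002).
15. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
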